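\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dbc}{D^b_{\operatorname{coh}}}
\newcommand{\Dmc}{D^-_{\operatorname{coh}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
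\newcommand{\sH}{\mathsf{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\fm}{fm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\wt}{wt}

\title{Full faithfulness loci of relative integral transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the set of fibers of a proper flat family on which an integral transform with bounded coherent kernel is fully faithful.
This locus commutes with every base change, and it is open once the kernel is relatively perfect over the target.
It is not open in general.
For projective families over a smooth affine $\QQ$-variety, we show that the loci which occur are exactly the $\Pi^0_2$ sets of points, in the sense of computability theory.
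In particular, a transform can be fully faithful on all closed fibers and fail to be so on the generic fiber.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{part}{-1}
\part{Introduction and preliminaries}

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

Integral transforms are the usual way to embed one derived category in another.
When the spaces and the kernel move in a family, one wants to know on which fibers the embedding persists.
Guisado Villalgordo and Lank ask this for families with singular fibers and nonperfect kernels, along with the same question for equivalences \cite[Question 1.1]{GL}.
Their answer is unconditional for equivalences, but not for full faithfulness.
This article treats the cases which remain.

Throughout, $f_i\colon Y_i\to S$ are proper flat morphisms of Noetherian algebraic spaces for $i=1,2$, and $p_i\colon Y_1\times_SY_2\to Y_i$ are the projections.
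A kernel $K\in\Dbc(Y_1\times_SY_2)$ defines the \textbf{integral transform}
\[
\Phi_K\colon \Dqc(Y_1)\to\Dqc(Y_2),\qquad M\mapsto \mathbf{R}p_{2*}(\mathbf{L}p_1^*M\Lot K).
\]
It is \textbf{relatively perfect over $Y_i$} if it has finite tor-dimension over $Y_i$.
A subscript $t$ denotes derived base change along $t\colon T\to S$.
The \textbf{full faithfulness locus} $\fm(K)\subseteq|S|$ consists of the points with a representative $t\colon\Spec(\kappa)\to S$ for which $\Phi_{K_t}$ is fully faithful on $\Dqc$.

By \cite[Theorem 1.2]{GL}, the analogous locus for equivalences is always open and commutes with Noetherian base change.
The same is proved there for $\fm(K)$ when $K$ is relatively perfect over both factors.
An equivalence forces both of these conditions, whereas full faithfulness forces neither.
This suggests the following.

\begin{question}\label{q:main}
Is $\fm(K)$ open for every $K\in\Dbc(Y_1\times_SY_2)$?
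If not, which subsets of $|S|$ arise?
\end{question}

Our first result removes both hypotheses for base change, and one of them for openness.

\begin{theorem}\label{thm:A}
Let $K\in\Dbc(Y_1\times_SY_2)$. Then:
\begin{enumerate}
\item $t^{-1}(\fm(K))=\fm(K_t)$ for every morphism $t\colon T\to S$ of algebraic spaces
\item if $K$ is relatively perfect over $Y_2$ (e.g.\ if $Y_2$ is regular), then $\fm(K)$ is open
\item if $K$ is relatively perfect over $Y_1$, then $\fm(K)$ is a countable intersection of open subsets.
\end{enumerate}
\end{theorem}

The main result says that the only further restrictions come from computability.
Let $S$ be a closed subscheme of $\mathbb{A}^m_\QQ$.
We encode a point of $S$ by the reduced Gr\"obner basis of its prime ideal.
A subset of $|S|$ is \textbf{recursively enumerable} if an algorithm lists its points.
It is \textbf{$\Pi^0_2$} if it has the form
\[
\{s\in|S| : \text{for all $a\in\mathbb{N}$ there is $b\in\mathbb{N}$ such that $\mathsf{P}(s,a,b)$ holds}\}
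\]
for a decidable predicate $\mathsf{P}$.
For instance, any set of points whose membership can be tested by an algorithm is $\Pi^0_2$.

By a \textbf{projective datum} over an affine scheme $S$, we mean flat projective $S$-schemes $Y_1,Y_2$ and a kernel $K\in\Dbc(Y_1\times_SY_2)$ of finite tor-dimension over $S$.
The last condition is automatic if $S$ is regular, or if $K$ is relatively perfect over either factor.

\begin{theorem}\label{thm:B}
Let $S=\Spec(A)$ be of finite type over $\QQ$, and let $\Theta\subseteq|S|$. Then:
\begin{enumerate}
\item $\Theta=\fm(K)$ for a projective datum with $K$ relatively perfect over $Y_2$ if, and only if, $\Theta$ is open
\item $\Theta=\fm(K)$ for a projective datum with $K$ relatively perfect over $Y_1$ if, and only if, $\Theta$ is stable under generization and $|S|\setminus\Theta$ is recursively enumerable
\item $\Theta=\fm(K)$ for some projective datum if, and only if, $\Theta$ is $\Pi^0_2$.
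\end{enumerate}
One can take $Y_1=S$ in (2) and $Y_1=\Spec(A[\epsilon]/(\epsilon^2))$ in (3).
In both cases $K$ can be the structure sheaf of a closed subscheme which is flat over $S$.
\end{theorem}

\subsection{Background and relation to earlier work}

For smooth projective varieties, invariance of Fourier--Mukai equivalences under field extension goes back to Orlov \cite[Lemma 2.12]{Orlov}.
Criteria on the fibers of singular families were studied by Hern\'andez Ruip\'erez--L\'opez Mart\'in--Sancho de Salas \cite{HLS}, and then in \cite{GLMP}.
Hall--Priver obtain openness of the full faithfulness locus for perfect kernels on a class of stacks \cite[Corollary 5.9]{HP}.
Cheng--Olander prove descent results for kernels which are relatively perfect over both factors \cite{CO}.

The closest work is \cite{GL}.
There the complement of $\fm(K)$ is read off from the cone of the unit of an adjunction between integral transforms.
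Our proof of Theorem \ref{thm:A}(2) follows the same idea.
In general the right adjoint of $\Phi_K$ does not preserve coproducts, and we replace the single cone by a tower.
We know of no earlier result in the direction of Theorem \ref{thm:B}.

\subsection{Loci which are not open}

Over the affine line, Theorem \ref{thm:B} gives the following.

\begin{corollary}\label{cor:line}
Each of the following is the full faithfulness locus of a projective datum over $S=\mathbb{A}^1_\QQ$:
\begin{enumerate}
\item the complement of $\ZZ\subseteq\mathbb{A}^1(\QQ)$, with $K$ relatively perfect over $Y_1$
\item the origin
\item the set of all closed points.
\end{enumerate}
In (3), the transform $\Phi_K$ itself is not fully faithful.
\end{corollary}

Thus the criterion on closed fibers in \cite[Theorem 1.6]{GL} does not extend to arbitrary bounded coherent kernels.
Example \ref{ex:closed} realizes (2) by hand.
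Example \ref{ex:nc} shows that openness already fails for normal crossing surfaces over an open subset of $\Spec(\ZZ)$.

The classification extends to all Noetherian affine bases of characteristic zero.

\begin{corollary}\label{cor:general}
Let $S$ be the spectrum of a Noetherian $\QQ$-algebra.
The full faithfulness loci of projective data over $S$ are exactly the preimages of $\Pi^0_2$ subsets under morphisms $S\to\mathbb{A}^m_\QQ$, $m\geq0$.
\end{corollary}

We do not classify the loci over finite fields, since our construction needs a point of infinite order on an elliptic curve.
Nor do we classify them for kernels of infinite tor-dimension over a singular base.

\subsection{Methodology and related approaches}

The realization of a prescribed locus has two steps.
First, we turn a vanishing condition on $\operatorname{Ext}$ of graded modules over a finite algebra into full faithfulness of an integral transform.
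The grading is carried by nontorsion line bundles on an elliptic curve.
This is a geometric form of the parameter of infinite order used by Schulz \cite{Schulz} and Jorgensen--\c{S}ega \cite{JS}.
Stability under generization fails because an unbounded complex of injective modules need not compute derived functors; see \cite{Spaltenstein}.

Second, we make these $\operatorname{Ext}$ groups simulate a Turing machine.
The ring involved is a tensor product of two square-zero algebras, whose $\operatorname{Ext}$ algebra acts on words from both ends.
This device comes from the construction of L\"ofwall--Roos \cite{LR}.
Undecidable problems were encoded in graded algebras by Anick \cite{Anick}, and Turing machines in kernels of operators by Grabowski \cite{Grabowski}.
No result of these papers is used in our proofs.

\subsection{Organization}

Part 1 proves Theorem \ref{thm:A} and the computability of the loci.
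Part 2 contains the two constructions just described.
Part 3 deduces Theorem \ref{thm:B} and its corollaries.

\section{Preliminaries}

Our conventions for algebraic spaces are those of \cite{Stacks}.
From now on pullbacks, pushforwards and tensor powers of complexes are derived.
We use the usual stable $\infty$-categorical enhancement of $\Dqc$, so that cones and limits are functorial.
The dual of a perfect complex $P$ is $P^\vee$.

\subsection{Integral transforms}

Write $\Phi=\Phi_K$ and $\Phi_t=\Phi_{K_t}$.
Fix a compact generator $G$ of $\Dqc(Y_1)$ \cite[Tag 09IY]{Stacks}.
For $M\in\Dqc(Y_1)$, let
\[
u_M\colon\RHom(G,M)\to\RHom(\Phi G,\Phi M)
\]
be the map induced by $\Phi$.
As $\Phi$ preserves coproducts, it is fully faithful if, and only if, every $u_M$ is an isomorphism.

\begin{reminder}\label{rem:facts}
We use the following standard facts.
\begin{enumerate}
\item If $t$ is affine, then $G_t$ is a compact generator.
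This applies when the source of $t$ is the spectrum of a field \cite[Tag 09TF]{Stacks}.
\item A kernel $K\in\Dbc$ is relatively perfect over $Y_i$ if, and only if, $p_{i*}(K\Lot P)$ is perfect for every perfect $P$ \cite[Theorem 1.3 and Remark 6.19]{GL}.
If $K$ is relatively perfect over $Y_1$, then there is $a\geq0$ such that $\Phi$ and all of its fibers send $\Dqc^{\geq0}$ into $\Dqc^{\geq-a}$.
\item Let $C\in\Dmc(Y_1)$ and let $t$ represent $s\in|S|$.
By Nakayama's lemma, $C_t\cong0$ if, and only if, $s\notin\bigcup_jf_1(\Supp\mathcal{H}^j(C))$.
\item Every $M\in\Dmc(Y_2)$ is the colimit of a sequence $P_1\to P_2\to\cdots$ of perfect complexes with $\cone(P_n\to M)\in\Dqc^{\leq-n}$.
See \cite[Derived Categories of Spaces, \S ``Characterizing pseudo-coherent complexes, I'']{Stacks}.
\end{enumerate}
\end{reminder}

\subsection{Square-zero extensions}

\begin{lemma}\label{lem:square}
Let $\cJ$ be a coherent sheaf on a Noetherian scheme $X$.
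Let $i\colon X\to Y$ be the split square-zero extension with $\cO_Y=\cO_X\oplus\cJ$.
For $M\in\Dqc(X)$, the map $\RHom(\cO_X,M)\to\RHom(i_*\cO_X,i_*M)$ is an isomorphism if, and only if, $\RHom(\cJ^{\otimes n},M)=0$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $r\colon Y\to X$ be the retraction and $C\in\Dqc^{\leq0}(X)$.
Tensoring $0\to i_*\cJ\to\cO_Y\to i_*\cO_X\to0$ with $r^*C$ and applying $i^*$ gives a triangle
\[
i^*i_*(C\Lot\cJ)\to C\to i^*i_*C.
\]
The second arrow is a section of the counit.
Hence $i^*i_*C\cong C\oplus i^*i_*(C\Lot\cJ)[1]$.
Iterate this, starting with $C=\cO_X$.
After $n$ steps the remaining summand lies in $\Dqc^{\leq-n}$.
Therefore $i^*i_*\cO_X\cong\bigoplus_{n\geq0}\cJ^{\otimes n}[n]$, with the counit as the projection onto the term $n=0$.
Now apply $\RHom(-,M)$.
\end{proof}

\part{Constraints on the loci}

\section{Base change and openness}

\begin{lemma}\label{lem:affine}
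Let $t\colon T\to S$ be an affine morphism of Noetherian algebraic spaces, and let $K\in\Dqc(Y_1\times_SY_2)$.
If $\Phi$ is fully faithful, then so is $\Phi_t$.
The converse holds if $t$ is given by an extension of fields.
\end{lemma}

\begin{proof}
Let $q_i\colon Y_{i,t}\to Y_i$ be the projections.
The base change isomorphisms $q_2^*\Phi\cong\Phi_tq_1^*$ and $\Phi q_{1*}\cong q_{2*}\Phi_t$ are mates \cite[Lemma 10.2]{GL}.
So for $M'\in\Dqc(Y_{1,t})$, adjunction identifies the map $u_{M'}$ for $\Phi_t$ and $G_t$ with the map $u_{q_{1*}M'}$ for $\Phi$ and $G$.
This proves the first claim.
For a field extension, every $M$ is a direct summand of $q_{1*}q_1^*M$, which proves the second.
\end{proof}

\begin{setup}\label{setup:tower}
Let $K\in\Dbc(Y_1\times_SY_2)$.
For $P$ perfect on $Y_2$, put $\Psi(P)=p_{1*}(K\Lot p_2^*P^\vee)\in\Dbc(Y_1)$.
The projection formula gives isomorphisms
\begin{equation}\label{eq:psi}
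\RHom(P,\Phi M)\cong\RG(Y_1\times_SY_2,\,p_1^*M\Lot K\Lot p_2^*P^\vee)\cong\RG(Y_1,M\Lot\Psi(P)),
\end{equation}
natural in $P$ and $M$.
Choose a sequence $(P_n)$ for $\Phi G$ as in Reminder \ref{rem:facts}(4).
By \eqref{eq:psi} with $M=G$, the maps $P_n\to\Phi G$ correspond to compatible maps $G^\vee\to\Psi(P_n)$.
Their cones form a tower $\cdots\to C_2\to C_1$ in $\Dbc(Y_1)$.
\end{setup}

\begin{lemma}\label{lem:tower}
Consider Setup \ref{setup:tower}, and let $t\colon\Spec(\kappa)\to S$ be a morphism from a field.
For $M\in\Dqc(Y_{1,t})$, the cone of the map $u_M$ for $\Phi_t$ is $\mathbf{R}\!\lim_n\RG(Y_{1,t},M\Lot C_{n,t})$.
\end{lemma}

\begin{proof}
Since the $p_i$ are flat, the constructions of Setup \ref{setup:tower} commute with base change.
Also $\Phi_tG_t$ is the colimit of the $P_{n,t}$.
So we may drop $t$ from the notation.
Then $u_M$ is the limit of the maps $\RHom(G,M)\to\RHom(P_n,\Phi M)$.
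By Yoneda's lemma, \eqref{eq:psi} identifies these with the maps $\RG(M\Lot G^\vee)\to\RG(M\Lot\Psi(P_n))$.
Indeed, both systems are natural in $M$ and agree on the identity of $G$.
Take cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Any two representatives of a point of $S$ agree over a common field extension.
By Lemma \ref{lem:affine}, full faithfulness of the fiber does not depend on the representative.
Composing a representative of $x\in|T|$ with $t$ gives a representative of $t(x)$ with the same fiber.
This proves (1).

Suppose $K$ is relatively perfect over $Y_2$.
By Reminder \ref{rem:facts}(2), this is the case if $Y_2$ is regular.
Then $\Phi G$ is perfect, so we can take all $P_n$ equal to $\Phi G$.
The tower is constant with value some $C\in\Dbc(Y_1)$.
By Lemma \ref{lem:tower}, $\Phi_t$ is fully faithful exactly when $C_t\cong0$.
Hence $|S|\setminus\fm(K)=f_1(\Supp C)$, which is closed.
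This proves (2).

Suppose $K$ is relatively perfect over $Y_1$.
Then each $C_n$ is perfect.
Let $C'$ be the colimit of the $C_n^\vee$.
The cone in Lemma \ref{lem:tower} is $\RHom(C'_t,M)$, so $\Phi_t$ is fully faithful exactly when $C'_t\cong0$.
By Reminder \ref{rem:facts}(3), it remains to see that $C'\in\Dmc(Y_1)$.
The cone of $C_n^\vee\to C_{n+1}^\vee$ is $\Psi(P'_n)^\vee$, where $P'_n=\cone(P_n\to P_{n+1})\in\Dqc^{\leq-n}$.
With $a$ as in Reminder \ref{rem:facts}(2), we have
\[
\Hom(\Psi(P'_n)^\vee,M)\cong\Hom(P'_n,\Phi M)=0\qquad\text{for all }M\in\Dqc^{>a-n}(Y_1).
\]
Thus $\Psi(P'_n)^\vee\in\Dqc^{\leq a-n}$.
It follows that $C'$ is bounded above and that each sequence $\mathcal{H}^j(C_n^\vee)$ stabilizes.
This proves (3).
\end{proof}

\section{Computability of the loci}

\begin{proposition}\label{prop:coherent}
Let $Y_1,Y_2$ be proper schemes over a field $\kappa$, and let $K\in\Dbc(Y_1\times_\kappa Y_2)$.
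If $u_M$ is an isomorphism for every coherent sheaf $M$, then $\Phi$ is fully faithful on $\Dqc$.
\end{proposition}

\begin{proof}
The hypothesis extends to all $M\in\Dbc(Y_1)$.
Let $\omega=f_1^!\kappa$ be the dualizing complex.
Fix $m$ and take $M=\mathbf{R}\mathcal{H}om(C_m,\omega)$.
By Lemma \ref{lem:tower}, the tower of finite-dimensional spaces $H^0(Y_1,M\Lot C_n)$ has limit zero.
Hence its transition map from level $n$ to level $m$ vanishes for $n\gg0$.
By Grothendieck duality and biduality,
\[
H^0(Y_1,M\Lot C_n)^*\cong\Hom(M\Lot C_n,\omega)\cong\Hom(C_n,C_m).
\]
So $\Hom(C_m,C_m)\to\Hom(C_n,C_m)$ vanishes, which means that $C_n\to C_m$ is zero.
Since $m$ is arbitrary, the limit in Lemma \ref{lem:tower} vanishes for every object of $\Dqc(Y_1)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $(Y_1,Y_2,K)$ be a projective datum over an affine scheme $S$ of finite type over $\QQ$.
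Then $\fm(K)$ is $\Pi^0_2$.
If $K$ is relatively perfect over $Y_1$, then $|S|\setminus\fm(K)$ is recursively enumerable.
\end{proposition}

\begin{proof}
Truncating a locally free resolution, represent $K$ by a bounded complex of $S$-flat coherent sheaves.
Take $G=\bigoplus_{j=0}^e\cO(j)$ for an embedding $Y_1\subseteq\mathbb{P}^e_S$.
From the code of a point $s$ we obtain presentations of $\kappa(s)$, of the fibers, and of $K_s$.
We can also list the coherent sheaves $M$ on $Y_{1,s}$ by their presentation matrices.
For such an $M$, and for $i\in\ZZ$ and $a\in\mathbb{N}$, consider the finite-dimensional spaces
\[
V=\Hom(G_s,M[i]),\qquad V_a=\Hom(\Phi_sG_s,(\tau_{\geq-a}\Phi_sM)[i]).
\]
The complex $\tau_{\geq-a}\Phi_sM$ is determined by a finite part of a locally free resolution of $M$.
So these spaces, and the maps $V\to V_b\to V_a$ for $b\geq a$, are computable from $(s,M,i,a,b)$.
This uses the standard Gr\"obner basis algorithms for direct images and for $\operatorname{Ext}$ of bounded complexes on projective schemes \cite{ES,Smith,BDLS}.
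Morphisms are handled by lifting them to truncated resolutions by sums of line bundles.

The complex $\Phi_sM$ is the limit of its truncations, and towers of finite-dimensional spaces have no $\lim^1$.
Hence $H^i(u_M)$ is the map $V\to\lim_aV_a$.
It is bijective if, and only if, for every $a$ there is $b\geq a$ such that $V\to V_b$ is injective and $V$ and $V_b$ have the same image in $V_a$.
By Proposition \ref{prop:coherent}, $s\in\fm(K)$ if, and only if, this holds for all $M$ and $i$.
This is a $\Pi^0_2$ condition.

If $K$ is relatively perfect over $Y_1$, then Reminder \ref{rem:facts}(2) gives one $a$ with $\tau_{\geq-a}\Phi_sM=\Phi_sM$ for all $s$ and $M$.
Then $s\notin\fm(K)$ exactly when $V\to V_a$ fails to be bijective for some $(M,i)$.
\end{proof}

\part{Realizing loci}

\section{From graded modules to kernels}\label{sec:geometry}

In this section $A$ is a Noetherian $\QQ$-algebra, $S=\Spec(A)$, and $\Lambda$ is either $A$ or $A[\epsilon]/(\epsilon^2)$.
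A subscript $s$ denotes the fiber at $s\in S$, and $\kappa=\kappa(s)$.

\begin{definition}
A \textbf{graded triple} $(R,I,N)$ over $\Lambda$ consists of
\begin{enumerate}
\item a commutative $A$-algebra $R$, graded by a finitely generated free abelian group $\Gamma$, with a graded augmentation $R\to A$
\item a graded $R$-module $I$ and a graded $R\otimes_A\Lambda$-module $N$, where $\Lambda$ has degree zero.
\end{enumerate}
We require $R$, $I$ and $N$ to be finite free over $A$.
The \textbf{obstruction} of the triple at $s$ is
\[
\Ob_s=\RHom_{R_s}(I_s,N_s\Lot_{\Lambda_s}\kappa)_0,
\]
where the subscript $0$ means that $\RHom$ is taken in graded modules, with maps of degree zero.
\end{definition}

\begin{proposition}\label{prop:geometry}
Let $(R,I,N)$ be a graded triple over $\Lambda$, and let $Y_1=\Spec(\Lambda)$.
There are a flat projective $S$-scheme $Y_2$ and an $S$-flat closed subscheme $X\subseteq Y_1\times_SY_2$ such that
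\[
\fm(\cO_X)=\{s\in S:\Ob_s=0\}.
\]
\end{proposition}

We first prepare an ambient space and an algebra.

\begin{setup}\label{setup:surface}
Let $E\subseteq\mathbb{P}^2_\QQ$ be the elliptic curve $y^2+y=x^3-x$.
Its point $P=(0,0)$ has infinite order.
Let $Z$ be the blowup of $\mathbb{P}^2_\QQ$ at the nine points $jP$, $-4\leq j\leq4$, with exceptional curves $e_j$.
We identify $E$ with its strict transform.
The nine points have sum zero, so $\cO_Z(E)|_E$ is trivial.
The line bundle $L=\cO_Z(e_1-e_0)$ restricts to a nontorsion element of $\operatorname{Pic}^0(E)$.

For $r\geq1$, put $W=Z^r\times\mathbb{P}^1$ and $B=E^r\times\{0\}\subseteq W$.
For $\chi\in\ZZ^r$, let $L^\chi$ be the pullback to $W$ of $L^{\chi_1}\boxtimes\cdots\boxtimes L^{\chi_r}$.
Write $(-\infty)$ for the twist by the ideal of $Z^r\times\{\infty\}$.
\end{setup}

\begin{lemma}\label{lem:weights}
Consider Setup \ref{setup:surface}. Then:
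\begin{enumerate}
\item $\RG(W,\cO_W)=\QQ$, and $\RG(W,L^\chi(-\infty))=0$ for all $\chi$
\item for $n\geq1$, the complex $\cO_B^{\otimes n}$ is a nonzero finite sum of shifts of $\cO_B$
\item $\RHom_W(\cO_B,L^\chi)\neq0$ if, and only if, $\chi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the K\"unneth formula, as $Z$ is a rational surface.
The subscheme $B$ is a transverse intersection of $r+1$ divisors whose line bundles are trivial on $B$.
Its Koszul resolution gives (2), and also $\RHom_W(\cO_B,L^\chi)\cong\RG(B,L^\chi|_B)[-r-1]$.
A nontrivial line bundle of degree zero on $E$ has no cohomology, so (3) follows.
\end{proof}

Given a graded triple, put $R_\Lambda=R\otimes_A\Lambda$.
Let $Q=R_\Lambda\oplus N$ be the split square-zero extension.
Let $J=I\otimes_A\Lambda$, viewed as a $Q$-module through $Q\to R_\Lambda$.
We grade these by $\Gamma\times\ZZ$.
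The new $\ZZ$-degree, called the \textbf{level}, is $0$ on $R_\Lambda$ and $1$ on $N$ and $J$.

\begin{lemma}\label{lem:level}
The complex $\RHom_{Q_s}(J_s^{\otimes n},Q_s\Lot_{\Lambda_s}\kappa)_0$ is isomorphic to $\Ob_s$ for $n=1$, and vanishes for $n\geq2$.
Here tensor powers are taken over $Q_s$.
\end{lemma}

\begin{proof}
We may assume $A=\kappa$.
Resolving $\kappa$ over $\Lambda$, we represent the target by a complex concentrated in levels $0$ and $1$, whose part of level $1$ is $N\Lot_\Lambda\kappa$.
Choose a graded free resolution $F$ of $J$ with generators in levels $\geq1$.
Then $F^{\otimes n}$ lies in levels $\geq n$, which gives the claim for $n\geq2$.
The part of $F$ of level $1$ is a free resolution of $I\otimes_A\Lambda$ over $R_\Lambda$.
A $Q$-linear map of degree zero from $F$ to the target is the same as an $R_\Lambda$-linear map of degree zero between the parts of level $1$.
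So for $n=1$ we get $\RHom_{R_\Lambda}(I\otimes_A\Lambda,N\Lot_\Lambda\kappa)_0\cong\Ob_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry}]
Identify $\Gamma\times\ZZ$ with $\ZZ^r$.
We base change Setup \ref{setup:surface} to $A$ without changing notation.
To a graded $A$-module $M$ attach the sheaf $\widetilde{M}=\bigoplus_\chi M_\chi\otimes_AL^\chi$ on $W$.
This functor is exact and symmetric monoidal, and it sends graded free $Q$-modules to locally free $\widetilde{Q}$-modules.
Let $\mathfrak{n}$ be the kernel of the augmentation $Q\to\Lambda$.
Define
\[
\cQ=(\Lambda\otimes_A\cO_W)\oplus\widetilde{\mathfrak{n}}(-\infty)\subseteq\widetilde{Q},\qquad\cJ=\widetilde{J}\otimes_{\cO_W}\cO_B.
\]
Then $\cQ$ is a subalgebra which agrees with $\widetilde{Q}$ near $B$, and $\cJ$ is a $\cQ$-module.
Let $X$ be the relative spectrum of $\cQ$ over $W$.
Let $i\colon X\to Y_2$ be its split square-zero extension by $\cJ$.
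Both schemes are finite over $W$ and flat over $S$.
The inclusion of $\Lambda$ gives $\pi\colon X\to Y_1$, and $(\pi,i)$ embeds $X$ in $Y_1\times_SY_2$.
The transform with kernel $\cO_X$ is $\Phi=i_*\pi^*$.

All of this commutes with base change on $S$, so we may assume $A=\kappa$.
Take $G=\cO_{Y_1}$.
Every finite $\Lambda$-module is an iterated extension of copies of $\kappa$.
By Proposition \ref{prop:coherent}, $\Phi$ is fully faithful if, and only if,
\[
u_\kappa\colon\kappa\to\RHom(\cO_X,\pi^*\kappa)\to\RHom(i_*\cO_X,i_*\pi^*\kappa)
\]
is an isomorphism.
The first arrow is an isomorphism, because $\RG(X,\cO_X)=\Lambda$ by Lemma \ref{lem:weights}(1).
By Lemma \ref{lem:square}, the second is an isomorphism exactly when $\RHom(\cJ^{\otimes n},\pi^*\kappa)=0$ for all $n\geq1$.

Since $\cJ$ is supported over $B$, we can compute these groups with $\widetilde{Q}$ in place of $\cQ$.
Then $\pi^*\kappa$ becomes $\widetilde{M}$ for $M=Q\Lot_\Lambda\kappa$.
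Fix $n\geq1$, and let $F$ be a resolution of $J^{\otimes n}$ by finite graded free $Q$-modules.
We have $\cJ^{\otimes n}\cong\widetilde{F}\Lot_{\cO_W}\cO_B^{\otimes n}$.
By Lemma \ref{lem:weights}(2), this is a nonzero finite sum of shifts of $\widetilde{F}\Lot\cO_B$.
Write $F$ as the union of its bounded subcomplexes $F_{\leq p}$.
As $\cO_B$ is perfect on $W$, Lemma \ref{lem:weights}(3) gives
\begin{align*}
\RHom_{\widetilde{Q}}(\widetilde{F}\Lot\cO_B,\widetilde{M})
&\cong\mathbf{R}\!\lim_p\bigoplus_\chi\Hom_Q(F_{\leq p},M)_\chi\otimes_\kappa\RHom_W(\cO_B,L^\chi)\\
&\cong\RHom_Q(J^{\otimes n},M)_0\otimes_\kappa\RHom_W(\cO_B,\cO_W).
\end{align*}
The last factor is nonzero and finite-dimensional.
By Lemma \ref{lem:level}, these complexes vanish for all $n\geq1$ if, and only if, $\Ob_s=0$.
\end{proof}

\begin{example}\label{ex:closed}
Let $h\in A$.
Take $R=A[x,y]/(x,y)^2$ with $\deg x=0$ and $\deg y=1$, and take $I=A$.
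Let $N$ have basis $e,e_x,e_y$ in degrees $1,1,0$.
We set $xe_x=ye_y=e$, and let $x$ and $y$ kill the other basis elements.
Let $\epsilon$ act as $hx$.
The module $N_s$ is injective over $R_s$, with socle $\kappa e$.

If $h(s)=0$, then $N_s\Lot_{\Lambda_s}\kappa\cong\prod_{m\geq0}N_s[m]$.
As $e$ has degree $1$, we get $\Ob_s=0$.
If $h(s)\neq0$, consider the subcomplex of $N_s\Lot_{\Lambda_s}\kappa=(\cdots\to N_s\to N_s)$ spanned by the copies of $e$ and $e_x$.
Its only cohomology is $H^0$, and the quotient is $\prod_{m\geq0}\kappa e_y[m]$.
Hence $H^{-2}(\Ob_s)$ contains $\Hom(\kappa,\kappa e_y)_0\neq0$.
So Proposition \ref{prop:geometry} gives a kernel whose full faithfulness locus is the closed subset $V(h)$.
\end{example}

\section{From automata to graded modules}

In this section $A=\QQ[z_1,\dots,z_m]$ and $\Lambda=A[\epsilon]/(\epsilon^2)$.
For a complex $C$ of $\kappa[\epsilon]/(\epsilon^2)$-modules, $\Tot(C)$ is the product totalization of $\cdots\xrightarrow{\epsilon}C\xrightarrow{\epsilon}C$.
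If $(R,I,N)$ is a graded triple over $\Lambda$ and $F$ is a graded free resolution of $I$, then
\begin{equation}\label{eq:tot}
\Ob_s\cong\Tot\big(\Hom_{R_s}(F_s,N_s)_0\big).
\end{equation}

\subsection{Automatic operators}

Let $\Sigma$ be a finite alphabet with a \textbf{weight} function $\wt\colon\Sigma\to\{0,1\}$.
The weight of a word is the sum of the weights of its letters.
Let $V_{n,\ell}$ be the free $A$-module on the words of weight $n$ and length $\ell$.

\begin{definition}\label{def:automatic}
Let $U$ be a finite free $A$-module of row vectors.
Fix a column vector $\gamma$, vectors $\lambda,\lambda_a\in U$, and square matrices $\mu(a,b)$ for $a,b\in\Sigma$.
Assume $\mu(a,b)=0$ unless $\wt(a)=\wt(b)$, and $\lambda_a=0$ unless $\wt(a)=0$.
Define $\rho\colon V_{n,\ell}\to V_{n,\ell}$ and $\sigma\colon V_{n,\ell+1}\to V_{n,\ell}$ by
\begin{align*}
\rho(a_1\cdots a_\ell)&=\sum_{b_1,\dots,b_\ell}\big(\lambda\mu(a_1,b_1)\cdots\mu(a_\ell,b_\ell)\gamma\big)\,b_1\cdots b_\ell,\\
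\sigma(aa_1\cdots a_\ell)&=\sum_{b_1,\dots,b_\ell}\big(\lambda_a\mu(a_1,b_1)\cdots\mu(a_\ell,b_\ell)\gamma\big)\,b_1\cdots b_\ell.
\end{align*}
We call $(\rho,\sigma)$ an \textbf{automatic pair}.
\end{definition}

The coefficients here are rational series on the alphabet $\Sigma\times\Sigma$; see \cite{BR}.
Such series include the indicator functions of regular languages.
They are closed under sums and pointwise products, by taking direct sums and tensor products of matrices.
In particular, it is no restriction that $\rho$ and $\sigma$ use the same $\mu$ and $\gamma$.

\begin{lemma}\label{lem:tape}
Let $(\rho,\sigma)$ be an automatic pair.
There are a $\ZZ^2$-graded triple $(R,I,N)$ over $\Lambda$ and a resolution $F$ of $I$ by finite graded free modules with the following properties.
Fix $s\in\Spec(A)$, and let $\sH_n$ be the part of degree $(n,1)$ of $\Hom_{R_s}(F_s,N_s)$. Then:
\begin{enumerate}
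\item $\sH_n=0$ for $n<0$
\item $\sH_n$ is acyclic if, and only if, $1-\rho$ is invertible on $V_{n,\ell}\otimes\kappa$ for all $\ell$
\item in that case, $\Tot(\sH_n)$ is acyclic if, and only if, the tower $(V_{n,\ell}\otimes\kappa)_\ell$ with transition maps $\sigma(1-\rho)^{-1}$ has limit zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a marker to the alphabet: $\Omega=\Sigma\sqcup\{\#\}$.
Put $\deg a=(\wt(a),0)$ for $a\in\Sigma$, and $\deg\#=(0,1)$.

We first construct $R$, $F$ and $I$.
Let
\[
R=A[x_a,y_a:a\in\Omega]/(x_ax_b,\ y_ay_b:a,b\in\Omega),
\]
with $x_a$ and $y_a$ in degree $-\deg a$.
Let $F_p$ be free over $R$ on the words $v\in\Omega^p$, placed in degree $-\deg v$.
Define
\[
\partial(a_1\cdots a_p)=x_{a_1}\cdot a_2\cdots a_p+(-1)^py_{a_p}\cdot a_1\cdots a_{p-1}.
\]
The two mixed terms of $\partial^2$ cancel, so $\partial^2=0$.
The complex $F'=F/(y_a)_aF$ has the $A$-basis consisting of all $v$ and all $x_av$, and its differential sends $av$ to $x_av$.
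Its homology is therefore $A$ in degree zero.
The subcomplex $(y_a)_aF$ is a direct sum of copies of $F'$.
Hence $F$ is a resolution of $I:=H_0(F)$, and $I$ is finite free over $A$.

Next we construct $N$.
Let $\widehat{U}=Aq\oplus U$ for a new basis vector $q$.
For $u\in U$ and $a,b\in\Sigma$, set
\begin{align*}
u\widehat\mu(a,b)&=u\mu(a,b),&u\widehat\mu(\#,\#)&=(u\gamma)q,\\
q\widehat\mu(a,b)&=\lambda\mu(a,b),&q\widehat\mu(\#,\#)&=(\lambda\gamma)q,
\end{align*}
and $\widehat\mu(a,\#)=\widehat\mu(\#,a)=0$.
Let $N=(\widehat{U}\otimes A^\Omega)\oplus\widehat{U}$, with $u\otimes c$ in degree $\deg c$ and the second summand in degree zero.
The elements $x_b$, $y_b$ and $\epsilon$ kill the second summand.
They map the first summand to the second by
\[
x_b(u\otimes c)=\delta_{bc}u,\qquad y_b(u\otimes c)=u\widehat\mu(c,b),\qquad\epsilon(q\otimes a)=\lambda_a
\]
for $u\in\widehat{U}$, $b,c\in\Omega$ and $a\in\Sigma$.
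We let $\epsilon$ kill $q\otimes\#$ and $U\otimes A^\Omega$.
These maps are homogeneous and all their products vanish, so $N$ is a graded $R\otimes_A\Lambda$-module.

Now pass to the fiber at $s$.
Let $H_j$ be spanned by the $u\otimes v$ with $u\in\widehat{U}_s$, where $v\in\Omega^j$ has weight $n$ and exactly one marker.
Define $d\colon H_j\to H_j$ and $e\colon H_j\to H_{j-1}$ by
\[
d(u\otimes cv)=\sum_{b\in\Omega}u\widehat\mu(c,b)\otimes vb,\qquad e(u\otimes cv)=\epsilon(u\otimes c)\otimes v.
\]
Dual bases identify the term of $\sH_n$ in cohomological degree $p$ with $H_{p+1}\oplus H_p$, following the two summands of $N$.
This gives (1).
Up to sign, $\sH_n$ is the direct sum over $j\geq1$ of the complexes
\begin{equation}\label{eq:two}
H_j\xrightarrow{\,1+(-1)^jd\,}H_j
\end{equation}
in degrees $j-1$ and $j$.
The element $\epsilon$ acts by $e$, from the source of \eqref{eq:two} for $j$ to its target for $j-1$.

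Identify $V_{n,j-1}\otimes\kappa$ with the span of the $q\otimes w\#$ in $H_j$.
Let $H'_j$ be the complement spanned by the $u\otimes v$ with $u\in U_s$, and the $q\otimes v$ where $v$ does not end in $\#$.
If $v$ starts with the marker, then $d(u\otimes v)$ lies in $V_{n,j-1}\otimes\kappa$.
Otherwise $d$ moves the marker one place to the left, and its value lies in the $U$-part of $H'_j$.
So the block $d'\colon H'_j\to H'_j$ of $d$ is nilpotent, and we may eliminate $H'_j$ from \eqref{eq:two}.
A word $q\otimes w\#$ first returns to $V_{n,j-1}\otimes\kappa$ after $j$ applications of $d$, and then it has become $\rho(w)$.
The Schur complement is thus $1-(-1)^{j(j-1)}\rho=1-\rho$.
This proves (2).

In $\Tot(\sH_n)$, the difference between $j$ and the column number is preserved by the differential.
So $\Tot(\sH_n)$ is a direct sum, over $k\in\ZZ$, of shifts of the complexes
\[
\prod_{j\geq k}H_j\xrightarrow{\,1+(-1)^jd\pm e\,}\prod_{j\geq k}H_j.
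\]
Here $H_j=0$ for $j\leq0$, the component of $e$ leaving $H_k$ is omitted, and the signs depend on $j$.
The map $e$ kills the $U$-part and takes values in it.
Thus $ed'=0$ and $e^2=0$, and the block on $\prod_jH'_j$ is again invertible.
Eliminate it.
Apart from $\rho$, the only contribution comes from one application of $e$ followed by $j-1$ applications of $d$, and this is $\pm\sigma$.
We are left with $1-\rho\pm\sigma$ on $\prod_{\ell\geq k-1}V_{n,\ell}\otimes\kappa$.
Compose with $(1-\rho)^{-1}$ and rescale the factors by signs to get $1-\sigma(1-\rho)^{-1}$.
Its kernel is the limit of the tower in (3).
Its cokernel is $\lim^1$, which vanishes as the terms are finite-dimensional.
This proves (3).
\end{proof}

\subsection{Simulating computations}

\begin{lemma}\label{lem:machine}
Let $(g_{n,j})_{n,j\geq0}$ be a computable family in $\ZZ[z_1,\dots,z_m]$.
There are automatic pairs $(\rho',0)$ and $(\rho,\sigma)$ such that $1-\rho$ is invertible on every $V_{n,\ell}$, and such that the following are equivalent for all $s$ and $n\geq0$:
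\begin{enumerate}
\item $g_{n,j}(s)\neq0$ for all $j$
\item $1-\rho'$ is invertible on $V_{n,\ell}\otimes\kappa$ for all $\ell$
\item the tower $(V_{n,\ell}\otimes\kappa)_\ell$ with transition maps $\sigma(1-\rho)^{-1}$ has nonzero limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Write an integer polynomial as a string of monomials, each given by a sign followed by a string of variables.
Repetitions are allowed.
Choose a deterministic Turing machine which works on a tape of $\ell$ cells with marked ends, and which never leaves the tape.
It has a read-only input track containing $0^{\ell-n}1^n$, where $n<\ell$.
The machine finds the $2$-adic valuation $j$ of $\ell$ and runs the algorithm for $g_{n,j}$.
It halts with this polynomial on an otherwise blank tape, or with the polynomial $1$ if it runs out of space.
Call the output $g'_{n,\ell}$.
Each $g'_{n,\ell}$ is $1$ or some $g_{n,j}$, and each $g_{n,j}$ equals $g'_{n,\ell}$ for infinitely many $\ell$.
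So (1) says that $g'_{n,\ell}(s)\neq0$ for all $\ell>n$, or equivalently for all $\ell\gg0$.

Choose $\beta$ so large that the machine has fewer than $\beta^\ell$ configurations on $\ell$ cells, for all $\ell\geq1$.
A letter of $\Sigma$ records an input bit, a tape symbol, the state if the head is present, and a digit in base $\beta$.
Its weight is the input bit.
The digits of a word form an integer, its \textbf{clock}.
A \textbf{configuration} is a word with exactly one head and with input bits $0^{\ell-n}1^n$, $n<\ell$.
Let $w_{n,\ell}$ be the starting configuration, with clock $\beta^\ell-1$.
Put $w_{n,\ell}=0$ for $\ell\leq n$.

Let $\rho$ send a nonhalting configuration with positive clock to its successor, with the clock lowered by one.
Let $\rho$ send a word to zero if this does not apply, or if there is no legal move.
Because of the clock, $\rho$ is nilpotent on each $V_{n,\ell}$.
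By the choice of $\beta$, the nonzero iterates of $w_{n,\ell}$ end with a halting configuration whose tape contains $g'_{n,\ell}$.

Define linear forms $\eta$ and $\nu$ which vanish on all words except halting configurations $w$.
For those, $\eta(w)=1$ and $\nu(w)$ is the polynomial on the tape.
Precisely, $\nu(w)$ is the sum, over the cells containing a sign, of that sign times the maximal string of variables which follows it.
For $w\in V_{n,\ell}$, set
\[
\rho'(w)=\rho(w)+(\eta-\nu)(w)\,w_{n,\ell},\qquad\sigma(w)=\nu(w)\,w_{n,\ell-1}.
\]

These operators are automatic.
Indeed, a move changes at most two adjacent cells, and subtraction of one can be checked digit by digit.
So the successor relation is a regular language on $\Sigma\times\Sigma$.
The same holds for the conditions that a word be halting, that it be a starting configuration, and that two words have the same input bits.
Finally, $\nu$ is computed by a weighted automaton which selects a sign and multiplies by the variables after it.
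For $\sigma$, the first letter of a configuration has weight zero, and its effect is absorbed in $\lambda_a$.

For $\ell>n$, the operator $\rho'-\rho$ has rank at most one, so
\[
\det(1-\rho')=1-(\eta-\nu)\big((1-\rho)^{-1}w_{n,\ell}\big)=g'_{n,\ell}.
\]
For $\ell\leq n$ we have $\rho'=0$.
Hence (1) and (2) are equivalent.
The map $\sigma(1-\rho)^{-1}$ sends $V_{n,\ell}$ into the span of $w_{n,\ell-1}$, and it sends $w_{n,\ell}$ to $g'_{n,\ell}w_{n,\ell-1}$ for $\ell>n$.
So the limit in (3) is nonzero exactly when $g'_{n,\ell}(s)\neq0$ for all $\ell\gg0$.
\end{proof}

\begin{proposition}\label{prop:sets}
Let $(h_{n,i})_{n\geq0,\,1\leq i\leq k}$ and $(g_{n,j})_{n,j\geq0}$ be computable families in $\ZZ[z_1,\dots,z_m]$.
Put $Z_n=V(h_{n,1},\dots,h_{n,k})\subseteq\mathbb{A}^m_\QQ$. Then:
\begin{enumerate}
\item there is a graded triple over $A$ with $\{s:\Ob_s\neq0\}=\bigcup_nZ_n$
\item there is a graded triple over $\Lambda$ with $\{s:\Ob_s\neq0\}=\bigcup_n\big(Z_n\cap\bigcap_jD(g_{n,j})\big)$.
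\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq i\leq k$, apply Lemma \ref{lem:machine} to the family $(n,j)\mapsto h_{n,i}$.
Then apply Lemma \ref{lem:tape} to the pair $(\rho',0)$, and forget $\epsilon$.
The resulting complex $\sH^{(i)}_n$ has nonzero cohomology exactly when $h_{n,i}(s)=0$.
Similarly, the pair $(\rho,\sigma)$ for $(g_{n,j})$ gives complexes $\sH^{(0)}_n$.
The complex $\Tot(\sH^{(0)}_n)$ has nonzero cohomology exactly when $s\in\bigcap_jD(g_{n,j})$.

For (2), take the tensor product over $A$ of these $k+1$ triples, with $\epsilon$ acting through factor $0$.
The tensor product $F$ of the resolutions is again a free resolution.
Pass from $\ZZ^{2k+2}$ to the free quotient
\[
\Gamma=\ZZ^{2k+2}/\ZZ\cdot(1,0,1,0,\dots,1,0),
\]
and shift $N$ so that the class of $(0,1,\dots,0,1)$ becomes degree zero.
Then
\[
\Hom_{R_s}(F_s,N_s)_0=\bigoplus_{n\geq0}\sH^{(0)}_n\otimes_\kappa\sH^{(1)}_n\otimes_\kappa\cdots\otimes_\kappa\sH^{(k)}_n.
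\]
This complex is finite-dimensional in each cohomological degree.
Over the field $\kappa$, the complex $\sH^{(1)}_n\otimes\cdots\otimes\sH^{(k)}_n$ is homotopy equivalent to its cohomology, which is nonzero exactly when $s\in Z_n$.
So the displayed complex is $\epsilon$-linearly homotopy equivalent to a sum of shifts of the $\sH^{(0)}_n$, in which the index $n$ occurs exactly when $s\in Z_n$.
This sum is finite in each degree, and hence is a product.
The functor $\Tot$ preserves products and homotopy equivalences, so \eqref{eq:tot} gives (2).

For (1), omit factor $0$.
Then $\Ob_s=\bigoplus_n\sH^{(1)}_n\otimes\cdots\otimes\sH^{(k)}_n$, and the claim follows.
\end{proof}

\part{Ramifications}

\section{Classification of loci}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The conditions are necessary by Theorem \ref{thm:A} and Proposition \ref{prop:upper}.
We show that they are sufficient.

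For (1), write $\Theta=S\setminus V(h_1,\dots,h_k)$ and take $Y_1=Y_2=S$.
Let $K$ be the direct sum of $\cO_S$ and the Koszul complex on the $h_i$.
Then $K_s$ has total dimension one exactly when $s\in\Theta$, so $\fm(K)=\Theta$.

For the other two claims, regard $\Theta^c=|S|\setminus\Theta$ as a subset of $\mathbb{A}^m_\QQ$.
Primality, ideal membership and equality of radicals are decidable in $\QQ[z_1,\dots,z_m]$ \cite{GTZ}.
By Kronecker's theorem, every closed subset of $\mathbb{A}^m_\QQ$ is the zero set of $k=m+1$ integer polynomials.
So for a prime $\mathfrak{p}$, we can find such equations for $V(\mathfrak{p})$ by exhaustive search.

In (2), we may assume that $\Theta^c$ is nonempty.
List its points as $\mathfrak{p}_0,\mathfrak{p}_1,\dots$, with repetitions allowed.
Choose $h_{n,i}$ computably with $Z_n=V(\mathfrak{p}_n)$.
Since $\Theta^c$ is stable under specialization, it equals $\bigcup_nZ_n$.
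Take the graded triple of Proposition \ref{prop:sets}(1), base change it to $S$, and apply Proposition \ref{prop:geometry}.
The resulting kernel is flat over $Y_1=S$, and its locus is $\Theta$.

In (3), there is a decidable predicate $\mathsf{P}$ such that a prime $\mathfrak{p}$ lies in $\Theta^c$ if, and only if, there is an $a$ with $\mathsf{P}(\mathfrak{p},a,j)$ false for all $j$.
List all pairs $(\mathfrak{p}_n,a_n)$ of a prime and a natural number.
Choose $h_{n,i}$ computably with $Z_n=V(\mathfrak{p}_n)$.
Fix a computable list of $\ZZ[z_1,\dots,z_m]$.
If $\mathsf{P}(\mathfrak{p}_n,a_n,j)$ is false, let $g_{n,j}$ be the $j$-th polynomial outside $\mathfrak{p}_n$.
Otherwise let $g_{n,j}=0$.
A prime which contains $\mathfrak{p}_n$ and no integer polynomial outside $\mathfrak{p}_n$ equals $\mathfrak{p}_n$.
Therefore
\[
Z_n\cap\bigcap_jD(g_{n,j})=
\begin{cases}
\{\mathfrak{p}_n\}&\text{if $\mathsf{P}(\mathfrak{p}_n,a_n,j)$ is false for all $j$,}\\
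\emptyset&\text{otherwise.}
\end{cases}
\]
The union of these sets is $\Theta^c$.
Conclude as before, using Proposition \ref{prop:sets}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
All three sets are decidable, and the first is stable under generization.
So Theorem \ref{thm:B} applies.
In (3) the generic fiber is not fully faithful.
By Lemma \ref{lem:affine}, neither is $\Phi_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Any such preimage is a locus by Theorems \ref{thm:B}(3) and \ref{thm:A}(1).
Conversely, represent the kernel of a projective datum by a bounded complex of $S$-flat coherent sheaves.
By standard limit arguments, the flat schemes $Y_i$ and this complex of flat sheaves descend to a finitely generated $\QQ$-subalgebra $A_0$.
Embed $\Spec(A_0)$ in some $\mathbb{A}^m_\QQ$, and apply Proposition \ref{prop:upper} and Theorem \ref{thm:A}(1).
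\end{proof}

We end with an arithmetic example whose fibers have only normal crossings.

\begin{example}\label{ex:nc}
Spread out $(Z,E,L)$ from Setup \ref{setup:surface} over $S=\Spec(\ZZ[1/d])$ for a suitable $d$.
We can assume that $Z$ and $E$ are smooth over $S$, that the fibers of $Z$ are rational, and that $\cO_Z(E)|_E$ is trivial.
Embed $Z$ as a section with normal bundle $L$ in a $\mathbb{P}^1$-bundle over $Z$.
Let $Z'$ be the preimage of $E$ in this bundle, and let $Y=Z+Z'$.
Then $Y$ is a flat family of normal crossing surfaces with double curve $E$, and $\cO(Y)|_E\cong L|_E$.

Take $Y_1=S$, $Y_2=Y$ and $K=\cO_Z$.
Multiplying alternately by the equations of $Z$ and $Z'$ gives a resolution
\[
\cdots\to\cO_Y(-2Y)\to\cO_Y(-Y-Z)\to\cO_Y(-Y)\to\cO_Y(-Z)\to\cO_Y
\]
of $K$, which remains a resolution on each fiber.
After applying $\mathcal{H}om(-,K_s)$, every second differential vanishes.
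We obtain
\[
\RHom(K_s,K_s)\cong\kappa(s)\oplus\bigoplus_{n\geq1}\RG(E_s,L^n|_{E_s})[-2n].
\]
By Proposition \ref{prop:coherent}, $s\in\fm(K)$ if, and only if, $L|_{E_s}$ is nontorsion.
This holds over $\QQ$ and fails over every finite field.
Hence $\fm(K)$ consists of the generic point alone.
\end{example}

\end{document}
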